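\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand\p{\partial}
\newcommand\tint{{\textstyle\int}}
\newcommand\half{\tfrac{1}{2}}
\newcommand\<{\langle}
\renewcommand\>{\rangle}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CL{\mathcal L}
\newcommand\CP{\mathcal P}
\newcommand\CQ{\mathcal Q}
\newcommand\CLhat{\hat{\mathcal L}}
\newcommand\Lhat{\hat\Lambda}
\newcommand\PP{\mathbf P}
\newcommand\QQ{\mathbf Q}
\newcommand\ZZ{\mathbf Z}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the quasi-triviality of deformations of the dispersionless KdV hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
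We give a short proof of the theorem of Barakat and of Liu and Zhang that the
infinitesimal deformations of the bihamiltonian structure of the dispersionless
KdV hierarchy are quasi-trivial. By Cartan's formula, the square of the Lie
derivative along the flow $u_t=uu_x$ sends every cocycle to a coboundary. Once
$u_x$ is inverted, this Lie derivative is bijective in degrees at least two.
The two facts together give a closed formula for the trivializing vector field.
\end{abstract}

\maketitle

\section{Introduction}

The Korteweg--de Vries (KdV) hierarchy has two compatible Hamiltonian
structures, and both become first order operators when the dispersion parameter
is set to zero. In their work on two-dimensional topological field theory,
B.~Dubrovin and Y.~Zhang \cite{DZ} proposed to reverse this limit, and to
classify bihamiltonian hierarchies as deformations of dispersionless ones. They
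called a deformation \emph{quasi-trivial} if it can be removed by a change of
the dependent variable in which denominators such as $u_x$ are allowed.

For the dispersionless KdV hierarchy, P.~Lorenzoni \cite{L} verified
quasi-triviality through fourth order. The general statement was proved by
A.~Barakat \cite{B} and, independently, by S.-Q.~Liu and Zhang \cite{LZ2}. In
this paper we give a short proof of it, in the cohomological form of
\cite[Theorem~3.4]{B}.

The proofs in \cite{B,LZ2}, and the extension to several components in
\cite{DLZ}, start from the vanishing of the Poisson cohomology \cite{G}. This
reduces the problem to an equation between two vector fields, whose order is
then lowered by an induction involving binomial identities. The theorem also
follows from the calculation of the polynomial bihamiltonian cohomology, once
the surviving classes are trivialized by hand. That calculation was made in low
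degrees by Liu and Zhang \cite{LZ4}, and in full by G.~Carlet, H.~Posthuma and
S.~Shadrin \cite{CPS}, using a spectral sequence, a long exact sequence and a
comparison lemma which again rests on the Poisson cohomology.

The work closest to ours concerns deformations of the Hopf equation $u_t=uu_x$.
Let $L$ be the Lie derivative along this flow. Liu and Zhang
\cite[Lemma~3.2, Proposition~4.2]{LZ3} showed that $L$ is triangular on vector
fields, and inverted it by a hodograph transformation. Liu, C.-Z.~Wu and Zhang
\cite[Lemma~2.9]{LWZ} showed that $L$ is injective on bi-vectors of degree at
least two. They deduced that the transformation which trivializes a deformed
equation also trivializes its Hamiltonian structures. To apply this to a
deformed pair of brackets, one must first construct an equation that is
Hamiltonian for both, for instance from the Lenard recursion and the vanishing
theorem of \cite{G}.

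Our observation is that the two Hamiltonians of the \emph{undeformed} Hopf
equation already provide homotopies for $L$. They show in three lines that
$L^2$ sends every cocycle to an explicit coboundary, and it only remains to
divide by $L^2$. The proof needs no Poisson cohomology, no induction on the
order of a cocycle, no spectral sequence and no deformed equation. It does not
recover the further results of \cite{DLZ,LZ4,CPS}.

The invertibility of $L$ is thus, for vector fields and bi-vectors, in
substance a result of \cite{LZ3,LWZ}; we include a direct proof for all
multi-vectors. The splitting of $L$ used there also appears, for polynomial
densities, in H.~Zhao \cite[Section~4.2]{Z}. Dividing a homotopy by an Euler
operator is the classical proof of the Poincar\'e lemma, and the same device is
applied in \cite{CPS} to one page of the spectral sequence.

\smallskip
Section 2 fixes the notation and proves that $L$ is invertible. Section 3
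states and proves the main theorem. Its last two subsections, which the proof
does not use, treat an example, formal deformations and the higher cohomology.
We take as known only the facts needed to state the theorem: the Schouten
bracket is a graded Lie bracket, and the two Hamiltonian operators are
compatible.

\section{The Schouten bracket and the Hopf flow}

\subsection{Functional multi-vectors}

We use the notation of \cite{G,B}. Let $u=u_0$ be the coordinate on an open set
$U\subset\R$, let $\theta=\theta_0,\theta_1,\dots$ be odd variables, and put
\[
  \Lambda=C^\infty(U)[u_1,u_2,\dots;\theta_0,\theta_1,\dots],
  \qquad \Lhat=\Lambda[u_1^{-1}].
\]
The \emph{degree} is defined by $\deg u_j=\deg\theta_j=j$, so that
$\deg u_1^{-1}=-1$. We write $\Lambda^p_n$ and $\Lhat^p_n$ for the elements of
degree $n$ with $p$ odd factors. The total derivative $\p$ is the derivation
with $\p u_j=u_{j+1}$ and $\p\theta_j=\theta_{j+1}$, and the variational
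derivatives are
\[
  \delta_u=\sum_{j\ge0}(-\p)^j\p_{u_j},\qquad
  \delta_\theta=\sum_{j\ge0}(-\p)^j\p_{\theta_j}.
\]
The class of $F$ modulo total derivatives is written $\tint F\,dx$. Let
\[
  \CL^k\<\ell\>=\Lambda^{k+1}_{k+\ell}\big/\p\Lambda^{k+1}_{k+\ell-1},
  \qquad
  \CLhat^k\<\ell\>=\Lhat^{k+1}_{k+\ell}\big/\p\Lhat^{k+1}_{k+\ell-1}
\]
be the spaces of $(k+1)$-vectors of degree $k+\ell$, and let $\CL$ and $\CLhat$
be their direct sums. Functionals, vector fields and bi-vectors have $k=-1$,
$0$ and $1$; the spaces with $k<-1$ are zero.

\subsection{The Schouten bracket}

If $F$ has $p$ odd factors, the Schouten bracket is
\[
  [[\tint F\,dx,\tint G\,dx]]
  =\tint\bigl((-1)^{p+1}\delta_\theta F\,\delta_uG
  -\delta_uF\,\delta_\theta G\bigr)\,dx .
\]
It adds the indices $k$ and $\ell$. It makes $\CL$ and $\CLhat$ into Lie
algebras graded by $k$ (see \cite{G}; polynomiality in $u_1$ plays no role in
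the Jacobi identity), and the natural map $\CL\to\CLhat$ is a morphism.

For $A=\tint F\,dx$, integration by parts gives
$[[A,\tint G\,dx]]=\tint D_AG\,dx$, where $D_A$ is the graded derivation which
commutes with $\p$ and satisfies
\begin{equation}\label{DA}
  D_Au=(-1)^{p+1}\delta_\theta F,\qquad D_A\theta=-\delta_uF .
\end{equation}
For $A=\tint u_1\theta\,dx$ we find $D_A=\p$, and hence
\begin{equation}\label{central}
  [[\tint u_1\theta\,dx,\,\cdot\,]]=0 .
\end{equation}

\subsection{The Lie derivative along the Hopf flow}

The vector field of the Hopf equation is $X=\tint uu_1\theta\,dx\in\CL^0\<1\>$.
Let $L=[[X,\,\cdot\,]]$.

\begin{proposition}\label{invert}
If $k+\ell\ge2$, then $L:\CLhat^k\<\ell\>\to\CLhat^k\<\ell+1\>$ is bijective.
\end{proposition}

\begin{proof}
The operators below preserve the number of odd factors, so we omit it from the
notation. By \eqref{DA}, $D_Xu=uu_1$ and $D_X\theta=u\theta_1$. Consider the
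derivation $K=D_X-u\p$. Since $\tint u\,\p F\,dx=-\tint u_1F\,dx$ and $D_X$
commutes with $\p$, we have
\begin{equation}\label{K}
  L\tint F\,dx=\tint(K-u_1)F\,dx,\qquad (K-u_1)\,\p=\p\,K .
\end{equation}
We claim that
\begin{equation}\label{claim}
  K-su_1:\Lhat_n\to\Lhat_{n+1}\quad\text{is bijective whenever $n>s$.}
\end{equation}

By the Leibniz rule, $K$ annihilates $\theta$ and all functions of $u$, while
$Ku_1=u_1^2$ and
\begin{align*}
  Ku_j&=(j+1)u_1u_j+\sum_{i=2}^{j-1}\tbinom ji u_iu_{j+1-i}, && j\ge2,\\
  K\theta_j&=j\,u_1\theta_j+\sum_{i=2}^{j}\tbinom ji u_i\theta_{j+1-i}, && j\ge1.
\end{align*}
Write $K=u_1(E+N)$, where the derivation $u_1N$ is given by the two sums over
$i$, and $u_1E$ by the remaining terms. The space $\Lhat_n$ is spanned by the
monomials
\[
  M=f(u)\,u_1^a\,u_{i_1}\cdots u_{i_r}\,\theta_{j_1}\cdots\theta_{j_p},
  \qquad a\in\Z,\quad i_1,\dots,i_r\ge2,
\]
of degree $n$, and $EM=(n+r)M$. Thus $E-s$ is invertible on $\Lhat_n$ if $n>s$.
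Give $M$ the weight $\sum_\alpha(i_\alpha-2)+\sum_\beta j_\beta$. Weights are
nonnegative, $E$ preserves them, and $N$ lowers them by one. Therefore $E-s+N$
has the inverse
\[
  \sum_{m\ge0}\bigl(-(E-s)^{-1}N\bigr)^m(E-s)^{-1},
\]
the sum being finite on each element. As $u_1$ is invertible, \eqref{claim}
follows.

Now let $n=k+\ell\ge2$. By \eqref{claim} with $s=1$, the map
$K-u_1:\Lhat_n\to\Lhat_{n+1}$ is bijective. By \eqref{K} and \eqref{claim} with
$s=0$, it carries $\p\Lhat_{n-1}$ onto $\p K\Lhat_{n-1}=\p\Lhat_n$. Hence the
induced map of quotients, which is $L$, is bijective.
\end{proof}

\section{The bihamiltonian cohomology of the dispersionless KdV hierarchy}

\subsection{The bihamiltonian structure}

The compatible Hamiltonian operators $\p$ and $u\p+\half u_1$ of the hierarchy
correspond to the bi-vectors
\[
  \CP=\half\tint\theta\theta_1\,dx,\qquad
  \CQ=\half\tint u\theta\theta_1\,dx
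\]
in $\CL^1\<0\>$. They satisfy $[[\CP,\CP]]=[[\CP,\CQ]]=[[\CQ,\CQ]]=0$, so
$d_\CP=[[\CP,\,\cdot\,]]$ and $d_\CQ=[[\CQ,\,\cdot\,]]$ are anticommuting
differentials. By \eqref{DA},
\begin{equation}\label{DPDQ}
  D_\CP u=-\theta_1,\quad D_\CP\theta=0,\qquad
  D_\CQ u=-u\theta_1-\half u_1\theta,\quad D_\CQ\theta=-\half\theta\theta_1 .
\end{equation}

As in \cite{B}, the bihamiltonian cohomology $H^k(\CL\<\ell\>;d_\CP,d_\CQ)$,
$k\ge0$, is that of the complex whose $k$-cochains are the $(k+1)$-tuples of
elements of $\CL^k\<\ell\>$, with
\[
  d(c_0,\dots,c_k)=(d_\CP c_0,\;d_\CQ c_0+d_\CP c_1,\;\dots,\;
  d_\CQ c_{k-1}+d_\CP c_k,\;d_\CQ c_k).
\]
The same definition applies to $\CLhat$. A $1$-cocycle is thus a pair of
bi-vectors $c=(c_0,c_1)$ with
\begin{equation}\label{cocycle}
  d_\CP c_0=0,\qquad d_\CQ c_0+d_\CP c_1=0,\qquad d_\CQ c_1=0 .
\end{equation}
These equations say that $(\CP+\epsilon c_0,\CQ+\epsilon c_1)$ is bihamiltonian
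modulo $\epsilon^2$. Such an infinitesimal deformation is \emph{quasi-trivial}
if $c=dZ=(d_\CP Z,d_\CQ Z)$ in $\CLhat$ for some vector field $Z\in\CLhat^0$.

\subsection{Infinitesimal deformations}

The main theorem is the following.

\begin{theorem}\label{main}
For every $\ell>0$, the map
\[
  H^1(\CL\<\ell\>;d_\CP,d_\CQ)\longrightarrow H^1(\CLhat\<\ell\>;d_\CP,d_\CQ)
\]
is zero. That is, every homogeneous infinitesimal deformation of $(\CP,\CQ)$ of
degree greater than one is quasi-trivial. More precisely, the $1$-cocycles in
$\CL\<1\>$ are zero, and $H^1(\CLhat\<\ell\>;d_\CP,d_\CQ)=0$ for $\ell\ge2$.
\end{theorem}

\subsubsection{The homotopies}

Let $H_0=\frac13\tint u^2\,dx$ and $H_1=\frac16\tint u^3\,dx$ be the two
Hamiltonians of the Hopf equation. The operators $\iota_j=[[H_j,\,\cdot\,]]$
map $\CLhat^k\<\ell\>$ to $\CLhat^{k-1}\<\ell+1\>$.

\begin{lemma}\label{cartan}
On $\CL$ and on $\CLhat$,
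\begin{equation}\label{homotopy}
  d_\CP\iota_1+\iota_1d_\CP=L,\qquad
  d_\CQ\iota_0+\iota_0d_\CQ=L,\qquad
  d_\CP\iota_0+\iota_0d_\CP=0 ,
\end{equation}
and $L$ commutes with $d_\CP$, $d_\CQ$ and $\iota_0$.
\end{lemma}

\begin{proof}
For a bi-vector $A$ and a functional $H$, the Jacobi identity is Cartan's
formula
\[
  \ad A\,\ad H+\ad H\,\ad A=\ad\,[[A,H]] .
\]
From \eqref{DPDQ} we obtain
\[
  d_\CP\tint h(u)\,dx=\tint h''u_1\theta\,dx,\qquad
  d_\CQ\tint h(u)\,dx=\tint(uh''+\half h')u_1\theta\,dx .
\]
So $d_\CP H_1=d_\CQ H_0=X$ and $d_\CP H_0=\frac23\tint u_1\theta\,dx$. With
\eqref{central}, this proves \eqref{homotopy}. The first two identities show
that $L$ commutes with $d_\CP$ and $d_\CQ$. It commutes with $\iota_0$ because
$[[X,H_0]]=\frac23\tint u^2u_1\,dx=0$.
\end{proof}

\subsubsection{The cocycles}

\begin{proposition}\label{square}
If $c=(c_0,c_1)$ is a $1$-cocycle, then $L^2c=dY$, where
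\[
  Y=L\iota_0c_1+d_\CQ\iota_0\iota_1c_0 .
\]
\end{proposition}

\begin{proof}
By \eqref{cocycle} and \eqref{homotopy}, $d_\CQ\iota_0c_1=Lc_1$ and
$d_\CP\iota_1c_0=Lc_0$. Since $d_\CP$ anticommutes with both $d_\CQ$ and
$\iota_0$, we have
\begin{align*}
  d_\CQ Y&=L\,d_\CQ\iota_0c_1=L^2c_1,\\
  d_\CP Y&=-L\iota_0d_\CP c_1+d_\CQ\iota_0d_\CP\iota_1c_0\\
  &=L\iota_0d_\CQ c_0+L\,d_\CQ\iota_0c_0=L^2c_0 . \qedhere
\end{align*}
\end{proof}

\subsubsection{The proof of Theorem \ref{main}}

Let $\ell\ge2$, and let $c$ be a $1$-cocycle in $\CLhat\<\ell\>$. The vector
field $Y$ lies in $\CLhat^0\<\ell+2\>$, so Proposition~\ref{invert} allows us
to define
\begin{equation}\label{formula}
  Z=L^{-2}Y=L^{-1}\iota_0c_1+L^{-2}d_\CQ\iota_0\iota_1c_0\;\in\;\CLhat^0\<\ell\> .
\end{equation}
Then $L^2(dZ-c)=dY-L^2c=0$. By Proposition~\ref{invert} again, $L^2$ is
injective on $\CLhat^1\<\ell\>$. Hence $c=dZ$.

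It remains to treat $\ell=1$. The elements of $\Lambda^2_2$ have the form
$a(u)\theta\theta_2+b(u)u_1\theta\theta_1$, and the first term can be removed
by subtracting $\p(a\theta\theta_1)$. By \eqref{DPDQ},
\[
  d_\CP\tint b(u)u_1\theta\theta_1\,dx=-\tint b(u)\theta\theta_1\theta_2\,dx .
\]
Since $\Lambda^3_2=0$, this vanishes only if $b=0$. So $d_\CP$ is injective on
$\CL^1\<1\>$, and \eqref{cocycle} gives first $c_0=0$ and then $c_1=0$. \qed

\subsection{An example}

Let $c=(0,\tint s(u)\theta_1\theta_2\,dx)$, the family of deformations found in
\cite{L,LZ1}. This is a cocycle, since $D_\CP(s\theta_1\theta_2)=0$ and
$D_\CQ(s\theta_1\theta_2)=-\half\p(s\theta\theta_1\theta_2)$. We have
\[
  \iota_0c_1=-\tfrac23\tint s\,(u_1\theta_2-u_2\theta_1)\,dx
  =\tfrac23\tint(2su_2+s'u_1^2)\,\theta_1\,dx .
\]
Now $(K-u_1)(g\theta_1)=(Kg)\theta_1$, while $K(u_2/u_1)=2u_2$ and
$Ku_1=u_1^2$. So \eqref{formula} gives
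\[
  Z=\tfrac23\tint\bigl(s\,u_2/u_1+s'u_1\bigr)\theta_1\,dx .
\]
For $s=-\frac34$, the bi-vector $c_1$ corresponds to the operator
$\frac32\p^3$ of the KdV hierarchy, and $Z=\half\tint(\p^2\log u_1)\,\theta\,dx$
is the familiar first term of its trivializing transformation \cite{DZ}.

\subsection{Formal deformations and higher cohomology}

The same identities apply in the other cohomological degrees.

\begin{proposition}\label{higher}
The group $H^k(\CLhat\<\ell\>;d_\CP,d_\CQ)$ vanishes if $k=0$ and $\ell\ge2$,
and also if $k\ge1$ and $k+\ell\ge3$. In particular, the vector field
\eqref{formula} is the only solution of $dZ=c$ in $\CLhat^0\<\ell\>$.
\end{proposition}

\begin{proof}
Let $Z\in\CLhat^0\<\ell\>$, $\ell\ge2$, satisfy $d_\CP Z=d_\CQ Z=0$. Then
$LZ=d_\CP\iota_1Z$, so
\[
  L^2Z=d_\CQ\iota_0LZ=-d_\CQ d_\CP\iota_0\iota_1Z=0 ,
\]
because $\iota_0\iota_1Z\in\CLhat^{-2}=0$. Hence $Z=0$.

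If $k\ge1$ and $k+\ell\ge3$, Proposition~\ref{invert} defines
$h_j=L^{-1}\iota_j:\CLhat^k\<\ell\>\to\CLhat^{k-1}\<\ell\>$. By
\eqref{homotopy} and the injectivity of $L$, an element $a$ with $d_\CP a=0$
satisfies $d_\CP h_1a=a$ and $d_\CP h_0a=0$. If also $d_\CQ a=0$, then
$d_\CQ h_0a=a$.

Let $(c_0,\dots,c_k)$ be a cocycle whose first nonzero entry is $c_i$, with
$i<k$. Then $d_\CP c_i=0$, and we remove this entry by subtracting the
coboundary of the cochain with $h_1c_i$ in position $i$ and zeros elsewhere.
After at most $k$ steps we reach $(0,\dots,0,a)$ with $d_\CP a=d_\CQ a=0$. This
is $d(0,\dots,0,h_0a)$.
\end{proof}

Since Theorem~\ref{main} covers cocycles which themselves contain $u_1^{-1}$,
it can be iterated.

\begin{corollary}
Let $(\PP,\QQ)=(\CP,\CQ)+\sum_{n\ge1}\epsilon^n(\CP_n,\CQ_n)$ be a formal
bihamiltonian deformation with $\CP_n,\CQ_n\in\CL^1\<n\>$. There is a unique
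series $\ZZ=\sum_{n\ge2}\epsilon^nZ_n$, with $Z_n\in\CLhat^0\<n\>$, such that
\[
  e^{\ad\ZZ}\PP=\CP\qquad\text{and}\qquad e^{\ad\ZZ}\QQ=\CQ .
\]
\end{corollary}

\begin{proof}
The pair $(\CP_1,\CQ_1)$ is a cocycle in $\CL\<1\>$, so it is zero. Let
$n\ge2$, and suppose that $\ZZ'=\sum_{2\le m<n}\epsilon^mZ_m$ has been chosen
so that
\[
  e^{\ad\ZZ'}(\PP,\QQ)=(\CP,\CQ)+\epsilon^nc+O(\epsilon^{n+1}).
\]
As $e^{\ad\ZZ'}$ preserves the bracket, $c$ is a cocycle in $\CLhat\<n\>$.
Adding $\epsilon^nZ_n$ to $\ZZ'$ replaces $c$ by $c-dZ_n$. By
Theorem~\ref{main} and Proposition~\ref{higher}, this vanishes for exactly one
$Z_n$.
\end{proof}

\end{document}
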